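\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{defs}{Definition}
\newtheorem{fact}{Fact}

\title{Asynchronous Capacity per Unit Cost: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandar, Tchamkerten, and Tse determined the capacity per unit cost of a
discrete memoryless channel when the message arrives at a random time that the
receiver does not know. This paper gives a short, self-contained proof of their
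theorem under its original hypotheses. The code is built greedily from a single
threshold test, and one inequality controls both decoding errors and false
alarms. The converse applies the data processing inequality twice to a single
event. Neither part uses types, expurgation, or a coding theorem for the
synchronous channel.
\end{abstract}

\section{Introduction}
A receiver that does not know when a message will come has two tasks. It must
tell the codewords from one another, and it must tell them from the noise it
observes while the transmitter is idle. When messages are rare, the second task
can account for much of the energy spent.

What does it cost to do both? Building on the model of \cite{TCW}, Chandar,
Tchamkerten, and Tse \cite{CTT} answered this question in terms of capacity per
unit cost \cite{Ve}. Suppose that $B$ bits arrive at one of $A$ equally likely
instants and must be decoded with a delay sub-exponential in $B$. Roughly, their
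theorem says that $n$ symbols distributed like $X$ suffice exactly when
\begin{equation}\label{eq:two}
B\lesssim nI(X;Y)\qquad\text{and}\qquad
B+\log A\lesssim n\big[I(X;Y)+D(Y\|Y_\star)\big],
\end{equation}
where $Y$ is the output due to $X$ and $Y_\star$ is the output of the idle
channel.\footnote{Logarithms are binary throughout.}

The proof in \cite{CTT} relies on the method of types. Its direct part analyzes
a sliding-window typicality decoder for a random code of nearly constant
composition, and then expurgates. Its converse extracts a constant composition
subcode and invokes the synchronous strong converse for the first condition in
\eqref{eq:two}. For the second, it counts the noise blocks that imitate a
codeword, one conditional type at a time. For rate per symbol, Polyanskiy
\cite{Po} and Li and Tchamkerten \cite{LT} obtained sharper results with
likelihood ratio tests. Their arguments still have to handle windows that
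partly overlap the codeword, to pass to a constant composition subcode, and to
call on a synchronous converse. Shomorony {\it et al.}\ \cite{SEPA} gave a
direct proof for the Gaussian channel with quadratic cost, where only the second
condition in \eqref{eq:two} is active.

This paper proves the general theorem without any of these steps. The proof
rests on two observations. First, the greedy construction of Feinstein
\cite{Fe} needs only that the decoding regions chosen so far have small
probability under the output distribution. If we add $A$ times the noise
distribution to the output distribution and run the construction against this
sum, the same smallness also excludes false alarms. Second, both conditions in
\eqref{eq:two} follow from replacing the outputs of the codeword by i.i.d.\
symbols, distributed like $Y$ for the first condition and like $Y_\star$ for the
second. The divergence caused by this replacement depends on the code only
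through $n$ and the letter frequencies of the whole codebook. Both conditions
therefore come with the same $X$, and no subcode is needed.

The ingredients are known. Greedy coding against an auxiliary output
distribution appears in \cite{PPV}, as does the general method of proving a
converse by comparison with an auxiliary channel. Polyanskiy \cite{Po} applied
that method to asynchronous communication, with pure noise as the auxiliary
channel. Counting the arrival time as part of the message is suggested as a
heuristic in \cite{CTT} and is used in \cite{SEPA}. We also confine transmission
to fixed slots, as in \cite{WCCW,Me} and in the exponential delay schemes of
\cite{CTT}. Our contribution is the shorter proof that results from the two
observations above.

The earlier arguments yield refinements that are not part of the theorem and
that we do not pursue: strong converses, second order terms, and a delay of $n$
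where ours is $2n-1$. Nor do we treat the Gaussian and exponential delay
variants in \cite{CTT}.

\section{Model and Performance Criterion}
The model is that of \cite{CTT}. A discrete memoryless channel $Q(y|x)$ has
finite input alphabet $\cX\cup\{\star\}$ and finite output alphabet $\cY$. The
idle symbol $\star$ need not belong to $\cX$. We write $Q_x=Q(\cdot|x)$. The
cost function $k:\cX\to[0,\infty)$ is positive on every $x\neq\star$, and
$k(\star)=0$ if $\star\in\cX$. A code $\cC$ for $B$ bits operates as follows.
\begin{itemize}
\item Each message $m\in\{1,\ldots,2^B\}$ has a codeword $c^n(m)\in\cX^n$. The
length $n$ is unrestricted.
\item The message arrives at a time $\nu$ that is uniform on $\{1,\ldots,A\}$
and independent of the message.
\item The transmitter starts the codeword at a possibly randomized time
$\sigma=\sigma(\nu,m)$ with $\nu\le\sigma\le A$. Outside
$\{\sigma,\ldots,\sigma+n-1\}$ the channel input is $\star$.
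\item The receiver stops at a time $\tau\le A+n-1$ and declares a message
$\phi$. The event $\{\tau=t,\ \phi=m\}$ is determined by the first $t$ outputs
and by the receiver's private randomness, if any.
\end{itemize}
Let $\pr_m$ denote probability given message $m$, averaged over $\nu$.

\begin{defs}[Error Probability, Cost, and Delay]
The error probability of $\cC$ is $\max_m\pr_m(\phi\ne m)$, and its cost is
$$K(\cC)=\max_m\sum_{i=1}^n k(c_i(m)).$$
Its delay $d(\cC,\varepsilon)$ is the least positive integer $d$ such that
$\pr_m(\tau<\nu+d)\ge1-\varepsilon$ for all $m$.
\end{defs}

\begin{defs}[Asynchronous Capacity per Unit Cost]\label{def:cap}
Fix $\beta\ge0$ and let $A=\lceil2^{\beta B}\rceil$. A rate per unit cost $\R$
is achievable if there are numbers $\varepsilon_B\to0$ and codes $\cC_B$, with
error probability at most $\varepsilon_B$, such that
$$\log d(\cC_B,\varepsilon_B)=o(B)\qquad\text{and}\qquad
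\liminf_{B\to\infty}\frac{B}{K(\cC_B)}\ge\R.$$
The supremum of the achievable rates is denoted by
$\C(\beta)$.\footnote{A supremum or maximum over the empty set is taken to be
zero.}
\end{defs}

\section{Results}
The main theorem is \cite[Theorem 1]{CTT}. Below, $X$ takes values in $\cX$, $Y$
is the corresponding output, $Y_\star\sim Q_\star$, and $D(Y\|Y_\star)$ is the
divergence between the laws of $Y$ and $Y_\star$, which may be infinite.

\begin{thm}[General Cost Function]\label{thm:main}
For every $\beta\ge0$,
\begin{equation}\label{eq:main}
\C(\beta)=\sup_{X:\,\ex[k(X)]>0}\ \min\left\{\frac{I(X;Y)}{\ex[k(X)]},\
\frac{I(X;Y)+D(Y\|Y_\star)}{\ex[k(X)](1+\beta)}\right\}.
\end{equation}
Moreover, each positive value taken by the minimum is achieved by a sequence of
codes with delay $O(B)$.
\end{thm}

In \cite{CTT} the supremum is written as a maximum. Whenever the maximum exists,
the theorem shows that $\C(\beta)$ itself is achieved with linear delay. It can
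fail to exist, for instance when $\beta=0$ and $\cX=\{\star,x\}$. In all cases,
every positive rate below $\C(\beta)$ is achieved with linear delay.

The next two results, \cite[Theorems 2 and 5]{CTT}, need only a few more lines.
They play no role in the proof of Theorem~\ref{thm:main}.

\begin{thm}[Zero Cost Idle Symbol]\label{thm:zero}
If $\star\in\cX$, then
$$\C(\beta)=\frac{1}{1+\beta}\max_{x\ne\star}\frac{D(Q_x\|Q_\star)}{k(x)}.$$
\end{thm}

For the last result, let the arrival time $\nu_B$ have an arbitrary law on the
positive integers, and drop the upper limits on $\sigma$ and $\tau$. Let
$N_B(\varepsilon)$ be the least size of a set that contains $\nu_B$ with
probability at least $1-\varepsilon$.

\begin{thm}[General Arrival Time]\label{thm:gen}
Suppose that
$$\bar\beta=\inf_{\varepsilon_B\to0}\ \limsup_{B\to\infty}
\frac{\log N_B(\varepsilon_B)}{B}$$
is finite. Then the asynchronous capacity per unit cost is the right-hand side
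of \eqref{eq:main} with $\beta=\bar\beta$.
\end{thm}

Together, these results say that when codewords may contain the free idle
symbol, $B$ asynchronous bits cost as much as $(1+\bar\beta)B$ synchronous bits.

\section{Proofs of Results}
We write $P_Y$ for the law of $Y$, and $P_Y^n$, $Q_\star^n$, $Q^n$ for $n$-fold
products. Besides Chebyshev's inequality, we use two textbook facts (see, e.g.,
\cite{CT}).

\begin{fact}\label{fact:1}
For every distribution $V$ on $\cY$,
$$\sum_x\pr(X=x)\,D(Q_x\|V)=I(X;Y)+D(P_Y\|V).$$
\end{fact}

\begin{fact}\label{fact:2}
For any probability measures $\pr,\pr'$ and any event $\cG$ with $\pr(\cG)>0$,
$$D(\pr\|\pr')\ge\pr(\cG)\log\frac{1}{\pr'(\cG)}-1.$$
\end{fact}

Fact~\ref{fact:1} follows by writing $Q_x/V=(Q_x/P_Y)(P_Y/V)$. For
Fact~\ref{fact:2}, put $a=\pr(\cG)$ and $b=\pr'(\cG)$. Data processing gives
$D(\pr\|\pr')\ge a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$, which is at least
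$a\log\frac1b$ minus the binary entropy of $a$.

\medskip
\begin{IEEEproof}[Achievability of Theorem~\ref{thm:main}]
Fix $X$ with $\ex[k(X)]>0$ such that
\begin{equation}\label{eq:R}
R(X)\triangleq\min\left\{I(X;Y),\ \frac{I(X;Y)+D(Y\|Y_\star)}{1+\beta}\right\}
\end{equation}
is positive. Set
$$n=\left\lceil\frac{B+B^{2/3}}{R(X)}\right\rceil,\qquad
K=n\,\ex[k(X)]+B^{2/3},$$
so that $n=O(B)$ and $B/K\to R(X)/\ex[k(X)]$. It suffices to construct codes of
cost at most $K$ that decode correctly within delay $2n-1$ with probability
tending to one.

\smallskip\noindent\emph{Threshold test:} Define the measure
$$\mu=P_Y^n+A\,Q_\star^n$$
on $\cY^n$. If the word $x^n$ has cost at most $K$, let
$$\cT(x^n)=\{y^n:\ Q^n(y^n|x^n)>B\,2^B\mu(y^n)\},$$
and otherwise let $\cT(x^n)=\emptyset$. Summing the defining inequality over
$y^n$ gives $\mu(\cT(x^n))\le2^{-B}/B$. Hence any union $\cU$ of at most $2^B$
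of these sets satisfies
\begin{equation}\label{eq:key}
P_Y^n(\cU)+A\,Q_\star^n(\cU)\le1/B.
\end{equation}

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$. We have
$Y^n\in\cT(X^n)$ as soon as
$$\sum_i k(X_i)\le K,\qquad
\sum_i\log\frac{Q(Y_i|X_i)}{P_Y(Y_i)}>B+\log(2B),\qquad
\sum_i\log\frac{Q(Y_i|X_i)}{Q_\star(Y_i)}>B+\log(2AB).$$
The three sums have means $n\ex[k(X)]$, $nI(X;Y)$, and
$n[I(X;Y)+D(Y\|Y_\star)]$. By the choice of $n$ and $K$, each mean satisfies its
inequality with a margin of at least $B^{2/3}-\log(4B)$. The variances are
$O(B)$, so Chebyshev's inequality gives\footnote{If $D(Y\|Y_\star)=\infty$, some
$y$ has $P_Y(y)>0=Q_\star(y)$. The third sum is then $+\infty$ once $y$ appears
in $Y^n$, which happens with probability tending to one.}
$$\eta_B\triangleq\pr\big(Y^n\notin\cT(X^n)\big)\to0.$$
Take $B$ so large that $\eta_B+1/B<1$.

\smallskip\noindent\emph{Codebook:} For $m=1,\ldots,2^B$ in turn, let
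$\cU_m=\bigcup_{j<m}\cT(c^n(j))$. By \eqref{eq:key},
$$\pr\big(Y^n\in\cT(X^n)\setminus\cU_m\big)\ge1-\eta_B-P_Y^n(\cU_m)
\ge1-\eta_B-1/B.$$
The same bound holds conditionally on some value of $X^n$. Choose this value as
$c^n(m)$ and put $\cD_m=\cT(c^n(m))\setminus\cU_m$. The sets $\cD_m$ are
disjoint, and
\begin{equation}\label{eq:hit}
Q^n(\cD_m\,|\,c^n(m))\ge1-\eta_B-1/B.
\end{equation}
In particular $\cT(c^n(m))$ is nonempty, so $c^n(m)$ has cost at most $K$.

\smallskip\noindent\emph{Transmission and decoding:} A slot is a block of $n$
consecutive instants that starts at one of the positive times
$A,A-n,A-2n,\ldots$ The transmitter uses the first slot that starts at or after
$\nu$, so $\sigma\le\min\{A,\nu+n-1\}$. The receiver stops at the end of the
first slot whose output lies in some $\cD_m$, and declares that $m$. If there is
no such slot, it declares message $1$ at time $A+n-1$.

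Fix any message and any arrival time. Fewer than $A$ slots precede the
transmission, and each contains only noise. The probability that the receiver
stops at one of them is at most $A\,Q_\star^n(\bigcup_m\cD_m)$, which is at most
$1/B$ by \eqref{eq:key}. Together with \eqref{eq:hit}, this shows that with
probability at least $1-\eta_B-2/B$ the receiver declares the correct message at
time $\sigma+n-1\le\nu+2n-2$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Achievability of Theorem~\ref{thm:gen}]
Fix $X$ as above and $\beta>\bar\beta$. For large $B$ there are sets $\cS_B$
with $|\cS_B|\le A=\lceil2^{\beta B}\rceil$ and $\pr(\nu_B\in\cS_B)\to1$. Use
the same code with different slots. The last slot starts at $\max\cS_B$. The
slot before one that starts at $s$ starts at the largest element of $\cS_B$ not
exceeding $s-n$, if there is one. These slots are disjoint, there are at most
$A$ of them, and for each $t\in\cS_B$ one of them starts in
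$\{t,\ldots,t+n-1\}$. The preceding analysis therefore applies when
$\nu_B\in\cS_B$. Otherwise, set $\sigma=\nu_B$ and count a failure. Letting
$\beta\downarrow\bar\beta$ completes the proof.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Converse of Theorem~\ref{thm:main}]
Consider a code $\cC$ with error probability at most $\varepsilon$ and delay
$d=d(\cC,\varepsilon)$, and assume that $p\triangleq1-2\varepsilon-2^{-B}$ is
positive. Let the message $M$ be uniform. Let $\pr$ be the joint law of
$(M,\nu,\sigma)$, the outputs, and the receiver's randomness. Then
\begin{equation}\label{eq:succ}
\pr(\phi=M,\ \tau<\nu+d)\ge1-2\varepsilon.
\end{equation}
Let $X$ be distributed as a uniformly chosen entry of the $2^B\times n$ array of
codewords, so that $n\,\ex[k(X)]\le K(\cC)$.

For a distribution $V$ on $\cY$, define $\pr_V$ like $\pr$, except that the $n$
outputs at times $\sigma,\ldots,\sigma+n-1$ are drawn i.i.d.\ from $V$. Given
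$(M,\nu,\sigma)$, the two laws are products that differ only in these $n$
factors. Hence, by Fact~\ref{fact:1},
\begin{equation}\label{eq:div}
D(\pr\|\pr_V)=2^{-B}\sum_m\sum_{i=1}^nD(Q_{c_i(m)}\|V)
=n\big[I(X;Y)+D(P_Y\|V)\big].
\end{equation}
Write $\pr_\star$ for $\pr_V$ with $V=Q_\star$. Under $\pr_\star$ all outputs
are noise, so $(\tau,\phi)$ is independent of $(M,\nu)$. We bound the
probability of the event
$$\cG=\{\phi=M,\ \ \nu\le\sigma\le\tau<\nu+d\}$$
under $\pr$, $\pr_V$, and $\pr_\star$.

\smallskip\noindent\emph{Under $\pr$:} Given $(M,\nu,\sigma)$, the event
$\{\phi=M,\ \tau<\sigma\}$ depends only on the outputs before $\sigma$ and on
the receiver's randomness. Its probability is therefore the same as under
$\pr_\star$, where it is at most $2^{-B}$. By \eqref{eq:succ},
$$\pr(\cG)\ge p.$$

\smallskip\noindent\emph{Under $\pr_V$:} The law of the outputs depends on
$(M,\nu,\sigma)$ only through $\sigma$. Let $q_s(m)$ be the probability that the
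receiver declares $m$ when $\sigma=s$, with $q_s=0$ if $s$ is never used. On
$\cG$ we have $\nu\le\sigma<\nu+d$. So for each arrival time $t$,
$$\pr_V(\cG\,|\,\nu=t)\le2^{-B}\sum_m\sum_{s=t}^{t+d-1}q_s(m)\le\frac{d}{2^B},$$
because $\sum_mq_s(m)\le1$. Thus $\pr_V(\cG)\le d/2^B$.

\smallskip\noindent\emph{Under $\pr_\star$:} On $\cG$ we have $M=\phi$ and
$\tau-d<\nu\le\tau$. Given $(\tau,\phi)$, this leaves at most $d$ of the $A2^B$
equally likely values of $(M,\nu)$. Thus
$$\pr_\star(\cG)\le\frac{d}{A2^B}.$$

Now apply Fact~\ref{fact:2} and \eqref{eq:div}, first with $V=P_Y$ and then with
$V=Q_\star$:
\begin{align}
nI(X;Y)&\ge p\,(B-\log d)-1,\label{eq:c1}\\
n\big[I(X;Y)+D(Y\|Y_\star)\big]&\ge p\,(B+\log A-\log d)-1.\label{eq:c2}
\end{align}
Along a sequence of codes as in Definition~\ref{def:cap}, we have $p\to1$,
$\log d=o(B)$, and $\log A\ge\beta B$. In the notation \eqref{eq:R},
inequalities \eqref{eq:c1} and \eqref{eq:c2} then give $nR(X)\ge(1-o(1))B$,
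where $n$ and $X$ depend on $B$. For large $B$ this forces $I(X;Y)>0$, so $X$ is
not constant and $\ex[k(X)]>0$. Therefore
$$(1-o(1))\frac{B}{K(\cC_B)}\le\frac{R(X)}{\ex[k(X)]},$$
and the right-hand side is at most the supremum in \eqref{eq:main}.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Converse of Theorem~\ref{thm:gen}]
Consider codes with error probability at most $\varepsilon_B\to0$ and
sub-exponential delay $d=d(\cC_B,\varepsilon_B)$. We may assume
$\varepsilon_B>0$. With $M$ uniform, call an arrival time $t$ good if
$$\pr(\phi=M,\ \tau<t+d\mid\nu_B=t)\ge1-2\sqrt{\varepsilon_B}.$$
By Markov's inequality, $\nu_B$ is good with probability at least
$1-\sqrt{\varepsilon_B}$. So there are at least
$A_B=N_B(\sqrt{\varepsilon_B})$ good times. Run the same code with $\nu$ uniform
on $A_B$ of them. Then \eqref{eq:succ} holds with
$\varepsilon=\sqrt{\varepsilon_B}$. The derivation of \eqref{eq:c1} and
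\eqref{eq:c2} from \eqref{eq:succ} did not require the arrival times to be
consecutive, so both inequalities hold with $A=A_B$. By the definition of
$\bar\beta$, we have $\log A_B\ge(\bar\beta-o(1))B$ along a subsequence. On this
subsequence the proof ends as before, which bounds $\liminf B/K(\cC_B)$ as
required.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:zero}]
We evaluate \eqref{eq:main} as in \cite{Ve,CTT}. Let
$\rho=\max_{x\ne\star}D(Q_x\|Q_\star)/k(x)$. Fact~\ref{fact:1} with $V=Q_\star$
gives $I(X;Y)+D(Y\|Y_\star)\le\rho\,\ex[k(X)]$, so
$\C(\beta)\le\rho/(1+\beta)$.

For the reverse inequality, let $X$ equal a maximizing $x$ with probability
$\theta$ and equal $\star$ otherwise. Then
$$(1+\beta)\frac{R(X)}{\ex[k(X)]}\ge\frac{I(X;Y)}{\theta\,k(x)}
\ge\frac{D\big(Q_x\,\|\,\theta Q_x+(1-\theta)Q_\star\big)}{k(x)},$$
and the last expression tends to $\rho$, finite or not, as $\theta\to0$.
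\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{CTT} V.~Chandar, A.~Tchamkerten, and D.~Tse, ``Asynchronous capacity
per unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013;
arXiv:1007.4872. Theorem numbers refer to the arXiv version.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information
Theory}, 2nd ed. Wiley, 2006.

\bibitem{Fe} A.~Feinstein, ``A new basic theorem of information theory,''
\emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, 1954.

\bibitem{LT} L.~Li and A.~Tchamkerten, ``Second order asymptotics for
communication under strong asynchronism,'' arXiv:1710.07025, 2017.

\bibitem{Me} N.~Merhav, ``Codeword or noise? Exact random coding exponents for
slotted asynchronism,'' arXiv:1308.4572, 2013.

\bibitem{Po} Y.~Polyanskiy, ``Asynchronous communication: Exact
synchronization, universality, and dispersion,'' \emph{IEEE Trans. Inf.
Theory}, vol.~59, no.~3, 2013.

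\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate
in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
no.~5, 2010.

\bibitem{SEPA} I.~Shomorony, R.~Etkin, F.~Parvaresh, and A.~S. Avestimehr,
``Diamond networks with bursty traffic: Bounds on the minimum
energy-per-bit,'' arXiv:1205.6186, 2012.

\bibitem{TCW} A.~Tchamkerten, V.~Chandar, and G.~W. Wornell, ``Communication
under strong asynchronism,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~10,
2009; arXiv:0707.4656.

\bibitem{Ve} S.~Verd\'u, ``On channel capacity per unit cost,'' \emph{IEEE
Trans. Inf. Theory}, vol.~36, no.~5, 1990.

\bibitem{WCCW} D.~Wang, V.~Chandar, S.-Y. Chung, and G.~W. Wornell, ``Error
exponents in asynchronous communication,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2011.

\end{thebibliography}
\end{document}
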